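\documentclass{article}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Thermal Correction to the Magnetic Moment of the Electron\\ to All Orders in $\alpha$ at Low Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bath of photons changes the magnetic moment of an electron. We determine the leading change for $T\ll m$ to all orders in the fine structure constant. In a weak magnetic field the anomaly is shifted by
$-(2\pi\alpha T^{2}/9m^{2})(1+a+3a^{2}+a^{3})$, where $a$ is the exact anomaly in vacuum. The two-loop term is therefore $-\alpha^{2}T^{2}/9m^{2}$, which replaces the value $-10\alpha^{2}T^{2}/m^{2}$ inferred earlier from the self-mass. The $T^{2}$ terms at three, four and five loops follow from known vacuum results. We also obtain the shifts of the spin and cyclotron frequencies in closed form for any ratio of cyclotron frequency to temperature, again to all orders in $\alpha$. In a strong field the $T^{2}$ term cancels from the anomaly.
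\end{abstract}

\section{Introduction}

In Quantum Electrodynamics (QED) at finite temperature, an electron scatters continually from the particles of the heat bath, and its mass and magnetic moment differ from their vacuum values [1]. When the temperature $T$ is well below the electron mass $m$, pairs are suppressed by $e^{-m/T}$. All corrections that are powers of $T/m$ then come from thermal photons.

The first order in $\alpha$ has been studied by covariant and by Hamiltonian methods, and also with Landau levels as external states [2--7]. The mass shift is $\delta m=\pi\alpha T^{2}/3m$. The anomaly, referred to the magneton of the shifted mass, changes by $-\frac23\,\delta m/m$. Masood and Haseeb [8] went to second order by assuming that this proportionality persists and inserting the two-loop self-mass of ref.~[9]. For low temperature they found
\begin{equation}
\delta a\big|_{\text{ref.\,[8]}}=-\frac{2\pi\alpha}{9}\frac{T^{2}}{m^{2}}-10\,\alpha^{2}\frac{T^{2}}{m^{2}} .
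\label{old}
\end{equation}
The self-mass method has since been applied to other leptons [10]. More recent two-loop work concerns massless QED [11] and atomic levels [12], and the thermal $g$ factor of a bound electron has been computed at one loop [13]. We know of no direct calculation of the thermal moment of a free massive electron beyond one loop.

In this paper the leading low-temperature correction is calculated to all orders. We use nonrelativistic QED (NRQED) [14--16], which has been applied to atoms in a heat bath in refs.~[17,18]. Virtual momenta of order $m$ then enter only through the coefficients of a local Hamiltonian. We show that the only coefficients needed are those fixed by Lorentz invariance in terms of the vacuum anomaly, and that a single thermal photon line is enough. The physical picture, an electron and its spin shaken by a fluctuating field, goes back to Welton [19]. If the vacuum anomaly is set to zero, our formulas become one-loop results and overlap with refs.~[2--7]. What is new is their exact extension to all higher orders.

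\section{Self-Energy of an Electron in a Photon Bath}

Let $m$, $q$ and $a$ be the physical mass, charge and anomaly at $T=0$, with $q^{2}=4\pi\alpha$. The mean magnetic field is uniform, $q\mathbf B=mw\,\hat{\mathbf z}$ with $w>0$. We write
\begin{equation}
\kappa=1+a,\qquad \tau=\frac{\pi\alpha T^{2}}{3m^{2}},\qquad x=\frac wT,\qquad
\Lambda=\max(T,w),\qquad \lambda=\sqrt{\Lambda/m}\ll1 .
\end{equation}
We expand in $\lambda$ at fixed $x$. Statements about all orders are meant in the sense of renormalized perturbation theory, and error terms are given up to logarithms of $\lambda$.

The electron occupies a fixed Landau level $N$, with $p_z=0$ and spin projection $s=\pm\frac12$. Its complex energy $\mathcal E_{Ns}$ is the pole of its propagator averaged over the thermal photons. This propagator is diagonal in $N$ and $s$. Reflection in the plane $z=0$ forbids the mixing of opposite spins, and rotations about $\hat{\mathbf z}$ together with magnetic translations forbid the mixing of different $N$.

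\subsection{The Hamiltonian}

We use Coulomb gauge and put $\bm\pi=\mathbf p-q\mathbf A_{\rm ext}$, $\mathbf u=q\mathbf A_{\rm rad}$ and $\bm\Pi=\bm\pi-\mathbf u$. The Coulomb self-interaction is scaleless and is absorbed in $m$. In units of $m$ we have $\bm\pi\sim\lambda$, $qB\lesssim\lambda^{2}$ and $\mathbf u\sim q\lambda^{2}$, and a derivative acting on $\mathbf u$ costs $\lambda^{2}$.

Assign weight 1 to $\bm\Pi$, weight 2 to $q\mathbf B$, weight 3 to a radiation field strength, and weight 2 to each further derivative on a field strength. A vertex with $r$ photon legs, taken from an operator of weight $d$, is then of size
\begin{equation}
\Lambda\,(q\lambda)^{r}\lambda^{d-2}.
\label{vertex}
\end{equation}
An operator multiplied by $1/m^{j}$ has $d\ge j+1$. All operators with $d\le4$ are therefore contained in the NRQED Lagrangian through $1/m^{3}$, which is given in eq.~(1) of ref.~[16]. In the standard notation, Lorentz invariance and matching give the exact relations [15,16]
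\begin{equation}
c_2=c_4=1,\quad c_F=1+a,\quad c_S=2c_F-1,\quad c_{W1}-c_{W2}=1,\quad c_{p'p}=c_F-1 .
\end{equation}
For a uniform field $c_{W1}$ and $c_{W2}$ enter only through their difference. The Darwin term, the term containing $\nabla\times\mathbf B$ and the polarizabilities have $d\ge5$, apart from a constant proportional to $B^{2}$. With $\mathbf s=\bm\sigma/2$, and with constants dropped, the complete electron Hamiltonian through weight 4 is
\begin{align}
H={}&\frac{\bm\Pi^{2}}{2m}-\kappa w s_z-\frac{\kappa}{m}\,\mathbf s\cdot(\nabla\times\mathbf u)
-\frac{\bm\Pi^{4}}{8m^{3}}+\frac{w s_z\bm\Pi^{2}}{2m^{2}}\notag\\
&+\frac{aw}{4m^{2}}\{\mathbf s\cdot\bm\Pi,\Pi_z\}
-\frac{1+2a}{4m^{2}}\,\mathbf s\cdot(\bm\Pi\times\dot{\mathbf u}-\dot{\mathbf u}\times\bm\Pi).
\label{H}
\end{align}
The first two terms have $d=2$, the third has $d=3$, and the rest have $d=4$. Hard loops of every order are contained in $m$, $q$ and $a$.

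\subsection{The diagrams that contribute}

Since $e^{-i\mathbf k\cdot\mathbf x}\bm\pi e^{i\mathbf k\cdot\mathbf x}=\bm\pi+\mathbf k$, the plane waves at the two ends of a photon line can be removed by shifting $\bm\pi$ along the part of the electron line between them. We expand in these shifts, and each power of $\mathbf k$ costs a factor $\lambda$. Let $D$ be the number of such powers plus the sum of $d-2$ over all vertices. By eq.~(\ref{vertex}), a term in $\mathcal E_{Ns}$ with $L$ photon lines is of order
\begin{equation}
\Lambda\,\alpha^{L}\lambda^{2L+D},\qquad D\ge0 .
\label{count}
\end{equation}
Parity requires $d$ to equal, modulo 2, the number of spatial derivatives acting on $\mathbf u$. Hence $D$ has the parity of the total number of factors $\mathbf k$, and terms with odd $D$ vanish on angular integration.

The estimate (\ref{count}) could fail if the Bose factor produced infrared divergences. To see that it does not, write the diagrams as integrals over time. With $n(\omega)=(e^{\omega/T}-1)^{-1}$, a photon line is $\langle u_i(t)u_j(0)\rangle=\delta_{ij}C(t)$, where for $t>0$
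\begin{equation}
C(t)=\frac{2\alpha}{3\pi}\int_0^\infty\! d\omega\,\omega\left[(1+n)e^{-i\omega t}+n\,e^{i\omega t}\right]
=-\frac{2\alpha}{3\pi}\left(\frac{\pi T}{\sinh\pi Tt}\right)^{2}.
\end{equation}
Factors of $\mathbf k$ and time derivatives turn $C$ into its derivatives, all of which fall off as $e^{-2\pi Tt}$. The electron factors are polynomials in $\bm\pi(t)$ and $\mathbf s(t)$, which merely rotate with frequencies $w$ and $\kappa w$. In an irreducible self-energy diagram, every interval between successive vertices is spanned by a photon line. All time integrals therefore converge exponentially at large times. The singularities at short times are those of the vacuum theory, and its renormalization leaves at most logarithms.

Each term of the self-energy is thus analytic in the energy near the unperturbed level. The pole can be found by iteration, and eq.~(\ref{count}) holds for it. The same convergence makes each term a power series in $w$ at fixed $T$. Level spacings therefore vanish linearly with $w$, and the weak-field limit can be taken term by term.

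Photon self-interactions carry at least a factor $1/m^{4}$. With two legs on $\mathbf B$ they change the permittivity and permeability by a relative amount $\lambda^{4}$. This leaves the Coulomb self-energy scaleless, and it affects the transverse lines, which already cost $\lambda^{2}$, at order $\lambda^{6}$. Vertices with three or more dynamical photons are themselves of order $\lambda^{6}$ or smaller. Tadpoles are included in the mean field $\mathbf B$.

Terms with $L=0$ do not depend on $T$. Up to an error $O(\Lambda\lambda^{6})$, and to all orders in $\alpha$, the temperature dependence of $\mathcal E_{Ns}$ therefore comes from
\begin{equation}
(L,D)=(1,0),\quad(2,0),\quad(1,2).
\label{list}
\end{equation}

\subsection{The spin and cyclotron frequencies}

The terms with $D=0$ come from the dipole Hamiltonian $(\bm\pi-\mathbf u(t))^{2}/2m-\kappa ws_z$, in which the spin does not couple to the radiation. They cancel from the spin frequency
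\begin{equation}
\omega_s=\operatorname{Re}\left(\mathcal E_{N,-1/2}-\mathcal E_{N,+1/2}\right).
\end{equation}
The magnetic moment is $\mu=\lim_{B\to0}\omega_s/2B$.

The spacing $\Omega=\mathcal E_{N+1,s}-\mathcal E_{N,s}$ requires more care, because the orbit is damped. The dipole problem is linear and can be solved exactly, as in ref.~[20]. In the path integral the coupling is $\mathbf u\cdot\dot{\mathbf x}$, and the thermal average produces the factor
\[
\exp\Big[-\tfrac12\iint dt\,dt'\,C(|t-t'|)\,\dot{\mathbf x}(t)\cdot\dot{\mathbf x}(t')\Big].
\]
At frequency $\nu$ this replaces $m$ in the kinetic term by $m+i\tilde C(\nu)$, where $\tilde C(\nu)=\frac23\alpha\nu\coth(\nu/2T)$ after mass renormalization. The action is still Gaussian and axially symmetric. The amplitude for level $N$ is therefore that for level 0 times the $N$th power of the propagator of one cyclotron quantum. The pole of this propagator is the spacing $\Omega$, and it satisfies
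\begin{equation}
F(\Omega)=w,\qquad F(\nu)\equiv\nu\left[1+i\tilde C(\nu)/m\right].
\end{equation}

In a weak field $\Omega=w/(1+4i\alpha T/3m)$, whose real part contains a term of order $\alpha^{2}T^{2}$. This term is an effect of damping on the single-particle propagator. It is absent from the response to a driving field, which in a linear system does not depend on $T$. In the full theory we accordingly define the cyclotron frequency as the undamped frequency, and the anomaly as the usual ratio:
\begin{equation}
\omega_c=\operatorname{Re}F(\Omega),\qquad a_T=\frac{\omega_s}{\omega_c}-1 .
\end{equation}
We shall find that in a weak field $\omega_c=|q|B/(m+\delta m)$. Thus $a_T$ is the anomaly referred to the magneton of the thermal mass, as in the one-loop result quoted above.

Now write $\Omega=\Omega_0+\Omega_1$, where $\Omega_0$ is the dipole value and $\Omega_1$ collects the terms with $D\ge2$. Then $F(\Omega)=w+F'(w)\,\Omega_1+O(w\lambda^{6})$. The quantity $F'(w)-1$ is imaginary and of order $\lambda^{2}$. The part of $\Omega_1$ of order $\lambda^{2}$ has $L=0$ and is real. Hence $\omega_c=w+\operatorname{Re}\Omega_1+O(w\lambda^{6})$.

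Of the three classes in (\ref{list}), only $(L,D)=(1,2)$ therefore shifts $\omega_s$ and $\omega_c$. The all-orders problem reduces to one thermal photon line with the vertices of eq.~(\ref{H}).

\section{Magnetic Moment to All Orders}

The thermal part of the real energy shift with one photon line is
\begin{equation}
\delta E_{Ns}=\int d\rho\;\mathcal K(\omega),\qquad d\rho=\frac{4\alpha}{\pi}\,\omega\,n(\omega)\,d\omega,\qquad
\int d\rho=\langle\mathbf u^{2}\rangle_T=2m^{2}\tau ,
\label{shift}
\end{equation}
with
\begin{equation}
\mathcal K=\mathcal K_1+\frac12\sum_{\nu=\pm\omega}\Big\langle\sum_f\frac{|V_{fi}|^{2}}{\nu-\Delta_f}\Big\rangle .
\end{equation}
Here $\mathcal K_1$ comes from the terms of $H$ quadratic in $\mathbf u$. The vertex $V$ is the linear term evaluated on $\mathbf u=\bm\epsilon\,e^{i\mathbf k\cdot\mathbf x-i\nu t}$, and $\Delta_f=E_f-E_i$. The brackets average over the direction of $\mathbf k$ and over two real polarizations. Simple poles are principal values, and double poles are their derivatives with respect to the position of the pole. When $V$ does not depend on $\nu$, the sum over $\nu$ gives the odd function
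\begin{equation}
g(\Delta)=\frac{\Delta}{\omega^{2}-\Delta^{2}} .
\end{equation}

We put $J=N+\frac12$, $y=\omega^{2}/w^{2}$ and $\pi_x+i\pi_y=\sqrt{2mw}\,b$, with $[b,b^\dagger]=1$. The levels without radiation are
\begin{equation}
E=wJ-\kappa ws-\frac{w^{2}J^{2}}{2m}+\frac{w^{2}Js}{m}+\frac{p_z^{2}}{2m}.
\label{levels}
\end{equation}
There are five contributions to $\mathcal K$.

\medskip\noindent\emph{1. Two-photon vertices.}
The part of $\bm\Pi^{4}$ quadratic in $\mathbf u$ averages to $(2+\frac43)\bm\pi^{2}\langle\mathbf u^{2}\rangle$, while $\mathbf u\times\dot{\mathbf u}$ averages to zero. This gives
\begin{equation}
\mathcal K_1=\frac1{2m}+\frac{w}{m^{2}}\left[-\frac56J+\Big(\frac12+\frac a6\Big)s\right].
\end{equation}

\medskip\noindent\emph{2. Electric dipole transitions.}
By eq.~(\ref{levels}), the transitions $N\to N\pm1$ have frequencies $w_\pm=w+(w^{2}/m)(s-J\mp\frac12)$. The fourth and fifth terms of $H$ multiply the matrix elements of the leading vertex $-\bm\epsilon\cdot\bm\pi/m$ by $w_\pm/w$. The sixth term does not interfere with this vertex, because its spin-diagonal one-photon part is proportional to $\pi_z$. Using $|\langle N\pm1|\bm\pi|N\rangle|^{2}=mw(J\pm\frac12)$, we find
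\begin{align}
\mathcal K_2&=\frac{1}{3mw}\left[(J+\tfrac12)\,w_+^{2}\,g(w_+)-(J-\tfrac12)\,w_-^{2}\,g(w_-)\right]\notag\\
&=\frac{1}{3m(y-1)}+\frac{w}{3m^{2}}\,(s-2J)\,\frac{3y-1}{(y-1)^{2}}
\end{align}
to the order required.

\medskip\noindent\emph{3. Retardation and recoil.}
Take $\mathbf k=\omega(\sin\theta,0,\cos\theta)$, with polarizations $(\cos\theta,0,-\sin\theta)$ and $\hat{\mathbf y}$. The operator $e^{i\mathbf k\cdot\mathbf x}$ translates the guiding centre, gives the electron the momentum $p_z=k_z$, and acts on the Landau levels as
\begin{equation}
e^{-ik_x\pi_y/mw}=e^{\eta(b^\dagger-b)},\qquad \eta^{2}=\frac{k_x^{2}}{2mw}.
\label{disp}
\end{equation}
For the two polarizations $|V_{fi}|^{2}$ equals $(w/2m)\cos^{2}\theta\,W_l^{+}$ and $(w/2m)W_l^{-}$, where
\[
W^\pm_l=\big|\langle N+l|\,e^{\eta(b^\dagger-b)}(b^\dagger\pm b)\,|N\rangle\big|^{2}.
\]
Through order $\eta^{2}$,
\begin{align}
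W^+_{1}&=(N+1)[1-\eta^{2}(N+3)],& W^+_{-1}&=N[1-\eta^{2}(N-2)],\notag\\
W^-_{1}&=(N+1)[1-3\eta^{2}(N+1)],& W^-_{-1}&=N[1-3\eta^{2}N],\\
W^\pm_{2}&=\eta^{2}(N+1)(N+2),& W^\pm_{-2}&=\eta^{2}N(N-1).\notag
\end{align}
The term $l=0$ is of higher order, since $W_0^\pm=O(\eta^{2})$ and $g(0)=0$. Both polarizations give
\begin{equation}
\sum_lW^\pm_l\,g\Big(lw+\frac{k_z^{2}}{2m}\Big)
=g(w)+2J\Big[\eta^{2}\big(2g(2w)-3g(w)\big)+\frac{k_z^{2}}{2m}\,g'(w)\Big].
\end{equation}
This has to be multiplied by $(w/4m)(1+\cos^{2}\theta)$ and averaged over angles. The first term is already in $\mathcal K_2$. The averages of $(1+\cos^{2}\theta)\sin^{2}\theta$ and $(1+\cos^{2}\theta)\cos^{2}\theta$ are $\frac45$ and $\frac8{15}$, so the remainder is
\begin{equation}
\mathcal K_3=\frac{wJ}{m^{2}}\left[\frac{4y}{5(y-4)}-\frac{3y}{5(y-1)}+\frac{2y(y+1)}{15(y-1)^{2}}\right].
\end{equation}

\medskip\noindent\emph{4. Spin flip.}
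The magnetic vertex $-i(\kappa/m)\,\mathbf s\cdot(\mathbf k\times\bm\epsilon)$ reverses the spin, with $|\mathbf s_{fi}|^{2}=\frac12$ and $\Delta_f=2s\kappa w$. Hence
\begin{equation}
\mathcal K_4=\frac{\kappa^{2}\omega^{2}}{6m^{2}}\,g(2s\kappa w)=\frac{ws}{3m^{2}}\,\frac{\kappa^{3}y}{y-\kappa^{2}} .
\end{equation}
The part of this vertex that changes neither $s$ nor $N$ does not contribute, by itself or through interference, because $g(0)=0$.

\medskip\noindent\emph{5. Interference of spin and orbital couplings.}
Two further vertices change $N$ by one unit without changing the spin. The first is the magnetic vertex with (\ref{disp}) expanded to first order. It acts only for $\bm\epsilon=\hat{\mathbf y}$, where it multiplies the leading vertex by $1+\kappa sk_x^{2}/mw$. Its contribution is
\begin{equation}
\frac12\cdot\frac{w}{2m}\cdot\frac{2\kappa s\langle k_x^{2}\rangle}{mw}\;g(w)=\frac{ws}{3m^{2}}\,\frac{\kappa y}{y-1}.
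\end{equation}
The second is the spin--orbit vertex $i\nu(1+2a)s\,(\bm\pi\times\bm\epsilon)_z/2m^{2}$. For $N\to N\pm1$ the matrix element of $(\bm\pi\times\bm\epsilon)_z$ is $\mp i$ times that of $\bm\epsilon\cdot\bm\pi$. The leading vertex is therefore multiplied by $1\mp\nu(1+2a)s/2m$, which gives
\begin{equation}
\frac{w(1+2a)s}{3m^{2}}\cdot\frac12\sum_{\nu=\pm\omega}\left[-\frac{(N+1)\nu}{\nu-w}+\frac{N\nu}{\nu+w}\right]
=-\frac{ws}{3m^{2}}\,\frac{(1+2a)y}{y-1}.
\end{equation}
The sum of the two is
\begin{equation}
\mathcal K_5=-\frac{ws}{3m^{2}}\,\frac{ay}{y-1}.
\end{equation}

\medskip
These five terms exhaust the possibilities with $L=1$ and $D\le2$. Adding them,
\begin{equation}
\mathcal K=\frac1{2m}+\frac1{3m(y-1)}+\frac{w}{m^{2}}\left[J\,P(y)+s\,S(y)\right],
\label{K}
\end{equation}
where
\begin{align}
P(y)&=-\frac12+\frac{16}{5(y-4)}-\frac{11}{5(y-1)}-\frac{16}{15(y-1)^{2}},\\
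S(y)&=\frac12-\frac a6+\frac{\kappa^{3}y}{3(y-\kappa^{2})}+\frac{3-a}{3(y-1)}+\frac{2}{3(y-1)^{2}} .
\end{align}
The frequency shifts are $\delta\omega_c=(w/m^{2})\int d\rho\,P$ and $\delta\omega_s=-(w/m^{2})\int d\rho\,S$.

All the integrals reduce to one function, of the kind familiar from blackbody Stark shifts [21]:
\begin{equation}
\Psi(x)=\frac{6}{\pi^{2}}\,\mathrm{P}\!\int_0^\infty\frac{z^{3}\,dz}{(e^{z}-1)(z^{2}-x^{2})}
=1+\frac{3x^{2}}{\pi^{2}}\left[\ln\frac{x}{2\pi}-\operatorname{Re}\psi\Big(\frac{ix}{2\pi}\Big)\right].
\end{equation}
The second form follows from Binet's formula for the digamma function $\psi$. With the normalized measure $d\rho/2m^{2}\tau$, the average of $y/(y-r^{2})$ is $\Psi(rx)$. Differentiating in $r$ shows that the average of $(y-1)^{-2}$ is $1-\Psi(x)+\frac12x\Psi'(x)$. We obtain
\begin{align}
\frac{\delta\omega_s}{w}&=-\frac{\tau}{3}\Big\{\kappa+2\left[\kappa^{3}\Psi(\kappa x)+(1-a)\Psi(x)+x\Psi'(x)\right]\Big\},\label{ws}\\
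\frac{\delta\omega_c}{w}&=-\frac{\tau}{3}\Big\{1+\frac25\left[17\Psi(x)-12\Psi(2x)+8x\Psi'(x)\right]\Big\}.\label{wc}
\end{align}
The thermal shift of the anomaly, $\delta a=(\delta\omega_s-\kappa\,\delta\omega_c)/w$, is
\begin{equation}
\boxed{\;\delta a=-\frac{2\pi\alpha T^{2}}{9m^{2}}\left[\kappa^{3}\Psi(\kappa x)+\frac{12\kappa}{5}\Psi(2x)-\frac{12+22a}{5}\Psi(x)-\frac{3+8a}{5}\,x\Psi'(x)\right]\;}
\label{main}
\end{equation}
By Section 2, eqs.~(\ref{ws})--(\ref{main}) hold to all orders in $\alpha$, with errors $O(\Lambda^{3}/m^{3})$. They do not depend on $N$ or $s$.

\section{Results and Discussion}

In a weak field, $x\to0$, we have $\Psi\to1$ and $x\Psi'\to0$. Eqs.~(\ref{shift}) and (\ref{K}) give $\delta m=m\tau+O(T^{3}/m^{2})$. The coefficient of $T^{2}$ in the mass thus has no radiative corrections, as expected from the low-energy theorem for Thomson scattering [22]. Eq.~(\ref{wc}) gives $\omega_c=w(1-\tau)$, which is the cyclotron frequency for the mass $m+\delta m$. Eq.~(\ref{main}) becomes
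\begin{equation}
\boxed{\;a_T=a-\frac{2\pi\alpha}{9}\,\frac{T^{2}}{m^{2}}\left(1+a+3a^{2}+a^{3}\right)+O\Big(\frac{T^{3}}{m^{3}}\Big)\;}
\label{weak}
\end{equation}
The moment itself involves no definition of $\omega_c$. In units of the vacuum magneton $\mu_B=|q|/2m$ it is
\begin{equation}
\frac{\mu}{\mu_B}=1+a-\frac{\pi\alpha}{9}\,\frac{T^{2}}{m^{2}}\left(5+5a+6a^{2}+2a^{3}\right)+O\Big(\frac{T^{3}}{m^{3}}\Big).
\label{mu}
\end{equation}

The vacuum anomaly through $\ell$ loops therefore fixes the $T^{2}$ term through $\ell+1$ loops. In QED with electrons only, $a=\sum_jC_j(\alpha/\pi)^{j}$, with $C_1=\frac12$, $C_2=-0.328479$, $C_3=1.181241$ and $C_4=-1.912246$ [23]. The coefficients of $(\alpha/\pi)^{j}$ in $1+a+3a^{2}+a^{3}$, for $j=1,\dots,4$, are
\[
\tfrac12,\qquad C_2+\tfrac34,\qquad C_3+3C_2+\tfrac18,\qquad C_4+3C_3+3C_2^{2}+\tfrac34C_2 .
\]
Through five loops this gives
\begin{equation}
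\delta a=-\frac{2\pi\alpha T^{2}}{9m^{2}}\left[1+\frac{\alpha}{2\pi}+0.4215\Big(\frac\alpha\pi\Big)^{2}+0.3208\Big(\frac\alpha\pi\Big)^{3}+1.7088\Big(\frac\alpha\pi\Big)^{4}+\dots\right].
\end{equation}
The first term is the known one-loop shift. The two-loop term is
\begin{equation}
\delta a^{(2)}=-\frac{\alpha^{2}}{9}\,\frac{T^{2}}{m^{2}},
\end{equation}
which is smaller than that in eq.~(\ref{old}) by a factor of 90. The choice of magneton does not explain the difference, since the corresponding coefficient in eq.~(\ref{mu}) is $-5/18$.

The disagreement has two sources. First, eq.~(\ref{old}) rests on a term of order $\alpha^{2}T^{2}/m$ in the self-mass, and there is no such term when $m$ and $\alpha$ are the physical constants. Second, the relation $\delta a=-\frac23\,\delta m/m$ holds only at one loop. At order $T^{2}$ its exact form is $\delta a=-\frac23(1+a+3a^{2}+a^{3})\,\delta m/m$.

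In a strong field, $x\gg1$, we have $\Psi\simeq-2\pi^{2}/5x^{2}$. Both frequencies are then lowered by the same fraction $\tau/3$, so the $T^{2}$ term cancels from eq.~(\ref{main}) for every value of $a$. What remains at this order in $\Lambda/m$ is
\begin{equation}
\delta a\ \overset{T\ll w}{\longrightarrow}\ \frac{8\pi^{3}\alpha}{225}\,(1+a)\,\frac{T^{4}}{m^{2}w^{2}} .
\end{equation}
The shift thus changes sign between the two regimes. The weak-field formula should not be used when the temperature is below the cyclotron energy.

The kernel (\ref{K}) passes three checks that were not used in deriving it.
\begin{enumerate}
\item As $\omega\to0$ only the motion along $\mathbf B$ responds to the radiation. Boost invariance along that axis requires the shift $\langle u_z^{2}\rangle/2E$, with $E=m+wJ-\kappa ws$. This predicts $P(0)=-\frac16$ and $S(0)=\kappa/6$, and both hold.

\item For $\omega\ll w$ the spin follows the rest-frame field $\mathbf B'$ adiabatically, and its energy is proportional to $|\mathbf B'|/\gamma$ along the drift motion. In units of $\langle\mathbf B_{\rm rad}^{2}\rangle/B^{2}$, the transverse magnetic field contributes $\frac13$, and so does the correlation of the drift displacement with the field gradient. The electric field and the time dilation contribute $-\frac13$ each. The sum vanishes, and indeed $S'(0)=0$ for every $a$.

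\item Replacing $n(\omega)$ by $\frac12$ gives the logarithmic part of the vacuum level shift. It equals $(2\alpha/\pi)R\ln(m/w)$, where $R$ is the coefficient of $1/\omega^{2}$ in $\mathcal K$ at large $\omega$. For the ground state, $J=s=\frac12$, and for $a=0$ this is
\[
\frac{\alpha}{2\pi}\left(\frac43\,\frac{w^{2}}{m}+\frac{14}{3}\,\frac{w^{3}}{m^{2}}\right)\ln\frac mw .
\]
Both coefficients agree with the relativistic one-loop calculation [24].
\end{enumerate}

These results apply to an electron in a given Landau level in free space. The walls of a cavity, and the time dilation of an electron whose own motion is thermalized, produce separate shifts. We have not calculated the terms of order $T^{3}$ and higher. Nor does the method reach $T\gtrsim m$, where thermal pairs matter. Since the self-mass relation already fails at two loops for $T\ll m$, the second-order moment at those temperatures needs a direct calculation as well.

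\bigskip\noindent\textbf{References}

\begin{enumerate}
\item J.I. Kapusta, C. Gale, \emph{Finite-Temperature Field Theory} (Cambridge University Press, 2006).
\item G. Peressutti, B.-S. Skagerstam, Phys. Lett. B \textbf{110}, 406 (1982).
\item Y. Fujimoto, J.H. Yee, Phys. Lett. B \textbf{114}, 359 (1982).
\item J.F. Donoghue, B.R. Holstein, R.W. Robinett, Ann. Phys. (N.Y.) \textbf{164}, 233 (1985).
\item G. Barton, Phys. Lett. B \textbf{162}, 185 (1985); Ann. Phys. (N.Y.) \textbf{200}, 271 (1990).
\item P. Elmfors, D. Persson, B.-S. Skagerstam, Nucl. Phys. B \textbf{464}, 153 (1996).
\item A. M\"uller, arXiv:hep-th/9912240.
\item S.S. Masood, M.Q. Haseeb, Second Order Corrections to the Magnetic Moment of Electron at Finite Temperature, arXiv:1203.3628.
\item M.Q. Haseeb, S.S. Masood, Chin. Phys. C \textbf{35}, 608 (2011); Phys. Lett. B \textbf{704}, 66 (2011).
\item Magnetic Moment of Leptons, arXiv:1901.08569; Comparative Study of Magnetic Moment of Leptons in Hot and Dense Media, arXiv:2206.06894.
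\item A. Hataei, arXiv:2606.27137.
\item Combined two-loop self-energy corrections at finite and zero temperatures, arXiv:2306.07606.
\item T. Zalialiutdinov, D. Glazov, D. Solovyev, arXiv:2111.08811.
\item W.E. Caswell, G.P. Lepage, Phys. Lett. B \textbf{167}, 437 (1986).
\item A.V. Manohar, Phys. Rev. D \textbf{56}, 230 (1997).
\item R.J. Hill, G. Lee, G. Paz, M.P. Solon, Phys. Rev. D \textbf{87}, 053017 (2013), arXiv:1212.4508.
\item M.A. Escobedo, J. Soto, Phys. Rev. A \textbf{78}, 032520 (2008).
\item Black-body radiation shift of atomic energy-levels: The $(Z\alpha)^{2}\alpha T^{2}/m$ correction, arXiv:1604.03198.
\item T.A. Welton, Phys. Rev. \textbf{74}, 1157 (1948).
\item G.W. Ford, J.T. Lewis, R.F. O'Connell, Phys. Rev. Lett. \textbf{55}, 2273 (1985).
\item J.W. Farley, W.H. Wing, Phys. Rev. A \textbf{23}, 2397 (1981).
\item W. Thirring, Phil. Mag. \textbf{41}, 1193 (1950).
\item S. Laporta, Phys. Lett. B \textbf{772}, 232 (2017), and references therein.
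\item R.G. Newton, Phys. Rev. \textbf{96}, 523 (1954); W.-y. Tsai, A. Yildiz, Phys. Rev. D \textbf{8}, 3446 (1973).
\end{enumerate}

\end{document}
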